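\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbf W}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\jj}{\mathbf j}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ts}{\theta^*}
\newcommand{\tts}{\widetilde\theta^*}
\newcommand{\wt}{\widetilde}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}
\title{\bf $Q$-polynomial distance-regular graphs of every type and\\ a family of double affine Hecke algebras of rank one}
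\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.-H.~Lee showed that a $Q$-polynomial distance-regular graph of $q$-Racah type with a Delsarte clique gives a module $\W$ for the double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$. We remove both hypotheses and prove a converse. We use a family of algebras $\Hc$ whose generic member is this DAHA. For a distance-regular graph $\Ga$ of diameter at least $3$ we show:
\begin{itemize}
\item Lee's theorem holds, with $\Hc$ in place of the DAHA, for every $Q$-polynomial type and every completely regular clique $C$ with $E_1\hat C\ne0$, and the last condition is necessary;
\item with no assumption about cliques, $\Ga$ is $Q$-polynomial if and only if its primary module extends in a specified way to an irreducible $\Hc$-module.
\end{itemize}
We also show that the action need not exist on the other irreducible modules of the generalized Terwilliger algebra. Outside the Bannai--Ito type, we characterize those of dimension at least $5$ on which it does.
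\end{abstract}

\section{Introduction}

Three topics meet in this paper: (i) $Q$-polynomial distance-regular graphs; (ii) their completely regular cliques; (iii) double affine Hecke algebras of rank one and their degenerations. We review them in turn before stating the results.

\medskip\noindent
Let $\Ga$ be a $Q$-polynomial distance-regular graph with diameter $d\ge3$ and Bose--Mesner algebra $M$, and fix a vertex $x$. The adjacency matrix $A$ and the dual adjacency matrix $A^*$ generate the Terwilliger algebra $T$ \cite{T92}. They act as a Leonard pair on the primary module $M\hat x$. By Leonard's theorem \cite{Leonard,T01}, $\Ga$ belongs to one of a list of types, headed by the $q$-Racah type. The Hamming, Johnson, Grassmann, dual polar, bilinear forms and Odd graphs all lie lower in the list.

\medskip\noindent
A clique $C$ is completely regular when its distance partition is equitable. Delsarte cliques have this property, and so do some smaller cliques. Suppose $x\in C$. The clique has its own dual adjacency matrix $\wt A^*$ and its own Terwilliger algebra $\wt T$ \cite{Suzuki}. Following Lee \cite{Lee13}, let $\T$ be the algebra generated by $T$ and $\wt T$, and put $\W=M\hat x+M\hat C$.

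\medskip\noindent
The DAHA of type $(C_1^\vee,C_1)$ goes back to Cherednik \cite{Cherednik} and Sahi \cite{Sahi}. For nonzero scalars $k_0,k_1,k_2,k_3,q$, it is the algebra $H(k_0,k_1,k_2,k_3;q)$ with generators $t_0,t_1,t_2,t_3$ and relations
\[
(t_n-k_n)(t_n-k_n^{-1})=0\quad(0\le n\le 3),\qquad t_0t_1t_2t_3=q^{-1/2}.
\]
It is a quotient of the universal DAHA $\hat H_q$ used in \cite{Lee13}. Degenerations of it are studied in \cite{Groenevelt,KM,Mazzocco}.

\medskip\noindent
The main theorem of \cite{Lee13} assumes that $\Ga$ has $q$-Racah type, that its eigenvalues are in decreasing order, and that $C$ is Delsarte. It makes $\W$ an irreducible $\hat H_q$-module, on which $A,A^*,\wt A^*$ and the projections onto $M\hat x$ and $M\hat C$ come from $\hat H_q$. Nonsymmetric $q$-Racah polynomials were derived from this module in \cite{Lee17}. Analogues were then proved for two families, each with its own degenerate algebra: for the dual polar graphs by Lee and Tanaka \cite{LT}, and for the Grassmann graphs by Lee \cite{Lee20}. Modules for a nil-DAHA of the kind arising from dual polar graphs are classified, under a multiplicity-free hypothesis, in \cite{PLB}. The paper \cite{LT} names a nonsymmetric version of Leonard's theorem as the goal of this line of work.

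\medskip\noindent
Our results are as follows. We define an algebra $\Hc$ generated by two involutions $\sigma_0,\sigma_1$ and two commuting elements $\B_0,\B_1$, and put $\A=\sigma_0\sigma_1+\sigma_1\sigma_0$. For generic parameters $\Hc$ is the DAHA above (Proposition~\ref{prop:daha}).
\begin{itemize}
\item[(I)] Let $\Ga$ have any $Q$-polynomial type, and let $C$ be completely regular with $E_1\hat C\neq0$. Then $\W$ is an irreducible $\Hc$-module. Up to affine transformation, $\A,\B_0,\B_1$ act as $A,\wt A^*,A^*$, and $\sigma_0,\sigma_1$ act as the two projections (Theorem~\ref{thm:clique}). In the $q$-Racah case this recovers Lee's theorem (Corollary~\ref{cor:qracah}).
\item[(II)] Conversely, such an action forces $\Ga$ to be $Q$-polynomial with $E_1\hat C\ne0$ (Theorem~\ref{thm:converse}).
\item[(III)] The clique can be dropped. A distance-regular graph of diameter at least $3$ is $Q$-polynomial if and only if $M\hat x$ is the fixed space of $\sigma_1$ in an irreducible $\Hc$-module, compatibly with $A$ and the dual Bose--Mesner algebra (Theorem~\ref{thm:main}).
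\item[(IV)] Statement (I) does not extend to all irreducible $\T$-modules, even in the $q$-Racah case (Example~\ref{ex:counter}). Outside the Bannai--Ito type, it extends to an irreducible $\T$-module of dimension at least $5$ exactly when that module splits into two thin irreducible modules over each of $T$ and $\wt T$ (Theorem~\ref{thm:other}).
\end{itemize}
Statements (I)--(III) have no excluded types. In (IV) we do not settle the Bannai--Ito type or the modules of dimension at most $4$.

\medskip\noindent
Several ingredients come from earlier work. The space $\W$, its cells and its two projections are from \cite{Lee13}. The square of a difference of two projections is a classical tool \cite{Halmos}. Our cross relations have the Bernstein--Lusztig form \cite{Lusztig}, and we keep their coefficients free, as Terwilliger and Vidunas \cite{TV} do for the Askey--Wilson relations. Pairs of block diagonal involutions are linked to the DAHA in \cite{TVZ}, and to anticommutator relations in \cite{VZ}. Nomura and Terwilliger \cite{NT} embed Leonard pairs of $q$-Racah type in $\hat H_q$-modules when $q$ is not a root of unity, which is the algebraic counterpart of (III) for that type. Lee, Park and Seong \cite{LPS} attach formal clique parameters to a $Q$-polynomial graph and use them to factor its intersection matrix. Their parameters exist except in the Bannai--Ito type with $d$ odd. Section~\ref{sec:noclique} gives a factorization of this kind by another method, which covers that case and also yields the linear identities needed for the $\Hc$-action.

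\medskip\noindent
The paper has two parts. Part I concerns graphs. Section~\ref{sec:prelim} fixes notation, Sections~\ref{sec:cliques} and~\ref{sec:maps} study $\W$ and its projections, and Section~\ref{sec:noclique} builds a substitute for $\W$ without using a clique. Part II concerns $\Hc$. We define it in Section~\ref{sec:H}, construct its action in Section~\ref{sec:action}, and prove (I)--(III) in Section~\ref{sec:main}. Section~\ref{sec:other} treats (IV). An Appendix lists the parameters for two families of graphs.

\bigskip\bigskip
\noindent{\Large\bf Part I: $Q$-polynomial Distance-Regular Graphs and Cliques}

\section{Preliminaries: $Q$-polynomial distance-regular graphs}\label{sec:prelim}

Throughout, $\Ga$ is a distance-regular graph with vertex set $X$, distance $\partial$, diameter $d\ge3$, valency $k$ and intersection numbers $b_i,c_i$, where $c_0=b_d=0$; see \cite{BCN}. We regard $V=\C^X$ as the space of functions on $X$, with the usual Hermitian inner product. We write $\hat Y$ for the characteristic vector of $Y\subseteq X$, and $\jj=\hat X$. The primitive idempotents of $M$ are $E_0,\dots,E_d$, with eigenvalues $\theta_0=k,\theta_1,\dots,\theta_d$. A polynomial is \emph{affine} if its degree is at most $1$. Two operators $Y,Y'$ agree \emph{up to affine transformation} if $Y'=aY+bI$ with $a\ne0$.

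Fix $x\in X$ and let $\Ga_i$ be the set of vertices at distance $i$ from $x$. Let $M^*$ be the algebra of diagonal matrices that are constant on each $\Ga_i$. The algebra $T$ is generated by $M$ and $M^*$. The primary module $M\hat x$ consists of the functions that are constant on each $\Ga_i$, and it has the basis $\{E_i\hat x\}_{i=0}^d$. If $w\in M\hat x$ has the value $w_i$ on $\Ga_i$, then
\begin{equation}\label{eq:A}
((A-kI)w)_i=b_i(w_{i+1}-w_i)+c_i(w_{i-1}-w_i)\qquad(0\le i\le d).
\end{equation}
Also $|\Ga_i|b_i=|\Ga_{i+1}|c_{i+1}$ for $0\le i\le d-1$.

For $y\in X$ put $A^*(y)=\operatorname{diag}(|X|E_1\hat y)$. Let $A^*=A^*(x)$, and let $\ts_i$ be its entry on $\Ga_i$. The ordering $\{E_i\}_{i=0}^d$ is \emph{$Q$-polynomial} if each $E_i$ is an entrywise polynomial of degree $i$ in $E_1$. Equivalently,
\begin{equation}\label{eq:Q}
\Span\{E_0\hat x,\dots,E_i\hat x\}=\Span\{\jj,A^*\jj,\dots,A^{*i}\jj\}\qquad(0\le i\le d).
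\end{equation}

For the rest of this section assume that the ordering is $Q$-polynomial. We need three standard facts. First, $\ts_0,\dots,\ts_d$ are real and distinct, and $\ts_0>0$. Second, by \cite[Lemma~3.2]{T92},
\begin{equation}\label{eq:tri}
E_hA^*(y)E_i=0\qquad\text{if }|h-i|>1\qquad(y\in X).
\end{equation}
Third, by \cite[Theorem~1.9]{T01} the ratio $(\ts_{i-2}-\ts_{i+1})/(\ts_{i-1}-\ts_i)$ has the same value $\beta+1$ for all $2\le i\le d-1$. So there is a real $\gamma$ such that
\begin{equation}\label{eq:rec}
\ts_{i-1}+\ts_{i+1}=\beta\ts_i+\gamma
\end{equation}
for $1\le i\le d-1$. We define $\ts_{-1}$ and $\ts_{d+1}$ by requiring \eqref{eq:rec} for $i=0$ and $i=d$. Put
\begin{equation}\label{eq:G}
G(y,z)=(y+z)^2-(\beta+2)yz-\gamma(y+z)-\varrho,\qquad g_i=\ts_i+\ts_{i+1}\quad(-1\le i\le d),
\end{equation}
where $\varrho$ is chosen so that $G(\ts_0,\ts_1)=0$.

\begin{lemma}\label{lem:G}
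For $0\le i\le d$ we have $G(\ts_i,z)=(z-\ts_{i-1})(z-\ts_{i+1})$ and $g_{i-1}+g_i=(\beta+2)\ts_i+\gamma$.
\end{lemma}
\begin{proof}
The polynomial $G(\ts_i,z)$ is monic and quadratic, and its roots have sum $\beta\ts_i+\gamma$. The first claim follows by induction on $i$ from \eqref{eq:rec} and the symmetry of $G$. The second restates \eqref{eq:rec}.
\end{proof}

\noindent
The \emph{Bannai--Ito type} is the case $\beta=-2$. We say that $\Ga$ has \emph{$q$-Racah type} if $\beta=q+q^{-1}\ne\pm2$, and each of $\theta_i$, $\ts_i$ has the form $a+bq^i+cq^{-i}$ with $bc\ne0$. This holds under the hypotheses of \cite{Lee13}.

\section{Completely regular cliques and the subspace $\W$}\label{sec:cliques}

In this section $\Ga$ need not be $Q$-polynomial. Let $C$ be a clique with $x\in C$ and $n=|C|\ge2$, and let $C_i$ be the set of vertices at distance $i$ from $C$. Assume that $C$ is \emph{completely regular}, that is, $M\hat C=\Span\{\hat C_i\}_i$. Delsarte cliques are completely regular \cite[Section~13.7]{Godsil}. So is any clique whose stabilizer is transitive on each $C_i$. Examples are the maximal cliques of both kinds in the Johnson and Grassmann graphs, and the edges of the Odd graphs.

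Let $\wt M^*$ be the algebra of diagonal matrices that are constant on each $C_i$. Let $\wt T$ be generated by $M$ and $\wt M^*$, and let $\T$ be generated by $T$ and $\wt T$. Put
\[
\wt A^*=\frac1n\sum_{y\in C}A^*(y),\qquad \lambda=-\frac k{n-1},\qquad \eta_h=\frac{\theta_h-\lambda}{k-\lambda}\quad(0\le h\le d).
\]

\begin{lemma}\label{lem:gram}
For $0\le h\le d$,
\[
\langle E_h\hat C,E_h\hat x\rangle=n\eta_h\|E_h\hat x\|^2,\qquad \|E_h\hat C\|^2=n^2\eta_h\|E_h\hat x\|^2.
\]
Moreover, $E_h\hat C=0$ if and only if $\theta_h=\lambda$, if and only if $C$ is Delsarte and $\theta_h$ is the least eigenvalue.
\end{lemma}
\begin{proof}
For adjacent $y,z$ we have $\langle E_h\hat y,E_h\hat z\rangle=\|E_h\hat x\|^2\theta_h/k$. Also $1+(n-1)\theta_h/k=n\eta_h$. This gives both formulas. They show that $\lambda\le\theta_h$ for all $h$, and $C$ is Delsarte exactly when $\lambda$ is the least eigenvalue.
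\end{proof}

\noindent
Define the \emph{cells} $X_j=\{y\in X:\partial(y,x)+\partial(y,C)=j\}$. In \cite{Lee13}, $X_{2i}$ and $X_{2i+1}$ are written $C_i^-$ and $C_i^+$. We have
\begin{equation}\label{eq:cells}
C_i=X_{2i}\cup X_{2i+1},\qquad \Ga_i=X_{2i-1}\cup X_{2i}.
\end{equation}
Put $N=2d-1$ if $C$ is Delsarte, and $N=2d$ otherwise. Recall that $\W=M\hat x+M\hat C$.

\begin{lemma}\label{lem:basis}
The nonempty cells are $X_0,\dots,X_N$, and their characteristic vectors form a basis for $\W$.
\end{lemma}
\begin{proof}
By \eqref{eq:cells} and induction on $j$, the space $\W$ is spanned by the $\hat X_j$. We have $X_j=\emptyset$ for $j>2d$. If $C$ is Delsarte then $\dim M\hat C=d$ by Lemma~\ref{lem:gram}, so $C_d=X_{2d}=\emptyset$. It remains to show that $\dim\W=N+1$. The Gram determinant of $E_h\hat x,E_h\hat C$ is a nonzero multiple of $\eta_h(1-\eta_h)$. So $E_h\W$ has dimension $1$ if $\theta_h\in\{k,\lambda\}$, and dimension $2$ otherwise. Now sum over $h$.
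\end{proof}

\section{The maps $p_0$ and $p_1$}\label{sec:maps}

Let $p_0$ and $p_1$ be the orthogonal projections of $\W$ onto $M\hat C$ and $M\hat x$. Thus $p_0$ averages a function over each $C_i$, and $p_1$ averages it over each $\Ga_i$. Both commute with $M$, since their images are $M$-invariant.

\begin{lemma}\label{lem:p}
For $0\le h\le d$ we have $p_0E_h\hat x=n^{-1}E_h\hat C$ and $p_1E_h\hat C=n\eta_hE_h\hat x$. Moreover,
\[
p_1p_0=I+\frac{A-kI}{k-\lambda}\ \text{ on }M\hat x,\qquad (p_0-p_1)^2=\frac{kI-A}{k-\lambda}\ \text{ on }\W.
\]
\end{lemma}
\begin{proof}
The first formula comes from $p_0\hat x=n^{-1}\hat C$, and the second from Lemma~\ref{lem:gram}. They show that $p_1p_0$ multiplies $E_h\hat x$ by $\eta_h$. They also show that $(p_0-p_1)^2$ multiplies both $E_h\hat x$ and $E_h\hat C$ by $1-\eta_h$.
\end{proof}

\noindent
The next result is the only place where the $Q$-polynomial property meets the clique. Its proof is a dimension count that does not depend on the type of $\Ga$.

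\begin{proposition}\label{prop:key}
Assume that $\{E_i\}_{i=0}^d$ is $Q$-polynomial and $E_1\hat C\ne0$. Let $B_0$ be the diagonal matrix with entry $g_i$ on $C_i$. Then the following hold.
\begin{itemize}
\item[\rm(i)] $p_0A^*\jj=\wt A^*\jj$ and $p_1\wt A^*\jj=\eta_1A^*\jj$.
\item[\rm(ii)] $\wt A^*=\alpha I+\alpha'B_0$ for some scalars $\alpha,\alpha'$ with $\alpha'\ne0$.
\item[\rm(iii)] If $N=2d$ then $\ts_{d+1}\ne\ts_{d-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $u=A^*$ and $v=\wt A^*$. Then $u\jj=|X|E_1\hat x$ and $v\jj=|X|n^{-1}E_1\hat C$, so (i) follows from Lemma~\ref{lem:p}. By (i), $v$ has a constant entry $\tts_i$ on $C_i$, equal to the mean of $u$ on $C_i$. Also $\tts_0=\eta_1\ts_0\ne0$.

Let $F=(E_0+E_1+E_2)\W$. By \eqref{eq:tri}, $F$ contains $v\jj$, $uv\jj$ and $v^2\jj$. The map $I-p_0$ kills $M\hat C$, which contains $\jj$. So by \eqref{eq:Q},
\[
(I-p_0)F=(I-p_0)\Span\{u\jj,u^2\jj\}.
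\]
Hence $(uv-\alpha u-\alpha'u^2)\jj\in M\hat C$ for some $\alpha,\alpha'$. Subtract the values of this function on $X_{2i}$ and $X_{2i+1}$, and divide by $\ts_i-\ts_{i+1}$. We get
\begin{equation}\label{eq:key}
\tts_i=\alpha+\alpha'g_i\qquad(0\le i\le d-1).
\end{equation}
If $\alpha'=0$, then evaluating $Av\jj=\theta_1v\jj$ at $x$ gives $k\tts_0=\theta_1\tts_0$, which is false. This proves the proposition when $N=2d-1$.

Assume $N=2d$. The space $(I-p_1)F$ is spanned by the images of $E_1\hat C$ and $E_2\hat C$. So $(av+buv+cv^2)\jj\in M\hat x$ for some $(a,b,c)\ne0$. Comparing the values on $X_{2i-1}$ and $X_{2i}$ gives
\[
(\tts_i-\tts_{i-1})\bigl(a+b\ts_i+c(\tts_{i-1}+\tts_i)\bigr)=0\qquad(1\le i\le d).
\]
For $i<d$ the first factor is $\alpha'(\ts_{i+1}-\ts_{i-1})\ne0$. For $i=d$ it is also nonzero, because $\tts_d=\ts_d$ while $\tts_{d-1}$ lies strictly between $\ts_{d-1}$ and $\ts_d$. So the second factor always vanishes, and $c\ne0$ since $\ts_1\ne\ts_2$. Thus $\tts_{i-1}+\tts_i$ is an affine function of $\ts_i$ for $1\le i\le d$. By Lemma~\ref{lem:G}, so is $2\alpha+\alpha'(g_{i-1}+g_i)$. By \eqref{eq:key} these functions agree for $i=1,2$, hence also for $i=d$. Therefore \eqref{eq:key} holds for $i=d$. Finally $\tts_d\ne\tts_{d-1}$ gives $g_d\ne g_{d-1}$, which is (iii).
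\end{proof}

\section{The space $\W$ without a clique}\label{sec:noclique}

In this section $\{E_i\}_{i=0}^d$ is $Q$-polynomial and no clique is given. We first isolate the properties of $\W$ that Part II needs.

Let $N\in\{2d-1,2d\}$, and call $0,1,\dots,N$ \emph{cells}. The $i$-th \emph{$0$-block} is the set of cells in $\{2i,2i+1\}$, and the $i$-th \emph{$1$-block} is the set of cells in $\{2i-1,2i\}$. Empty blocks are ignored. A \emph{weighting} gives each cell $j$ a nonzero real weight $m_j$, so that every block has nonzero total weight.

Given a weighting, let $\W$ be the space of functions on the cells, and let $\jj$ be the constant function $1$. For $r\in\{0,1\}$, let $p_r$ replace a function by its weighted mean on each $r$-block. Identify $M\hat x$ with $p_1\W$ by matching $\Ga_i$ with the $i$-th $1$-block. Let $B_0$ be multiplication by $g_i$ on the $i$-th $0$-block, and let $B_1$ be multiplication by $\ts_i$ on the $i$-th $1$-block.

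\begin{definition}\label{def:adm}
A weighting is \emph{admissible} if the following hold.
\begin{itemize}
\item[(W1)] If $N=2d$ then $\ts_{d+1}\ne\ts_{d-1}$.
\item[(W2)] $p_rB_{1-r}\jj\in\Span\{\jj,B_r\jj\}$ for $r=0,1$.
\item[(W3)] $p_1p_0=I+(A-kI)/K$ on $M\hat x$, for some scalar $K\ne0$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:clique}
Let $C$ be a completely regular clique with $x\in C$ and $E_1\hat C\ne0$. By Lemmas~\ref{lem:basis} and~\ref{lem:p} and Proposition~\ref{prop:key}, the weighting $m_j=|X_j|$ is admissible, with $K=k-\lambda$. The two meanings of $\W,p_0,p_1,B_0$ then agree, and $B_1=A^*$.
\end{example}

\noindent
We now show that an admissible weighting always exists. Put $L(y)=(\theta_1-k)y$, so that $(A-kI)A^*\jj=L(A^*)\jj$. By \eqref{eq:Q} there is a real polynomial $R$ of degree at most $2$ with $(A-kI)A^{*2}\jj=R(A^*)\jj$. Define
\[
Q(y,z)=R(y)+\bigl(z-(\beta+1)y-\gamma\bigr)L(y).
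\]
Apply \eqref{eq:A} to the two functions $(A^*-\ts_iI)(A^*-\ts_{i\mp1}I)\jj$, and use \eqref{eq:rec}. For $0\le i\le d$ we obtain
\begin{equation}\label{eq:Qval}
\begin{aligned}
Q(\ts_i,\ts_{i+1})&=b_i(\ts_{i+1}-\ts_i)(\ts_{i+1}-\ts_{i-1}),\\
Q(\ts_i,\ts_{i-1})&=c_i(\ts_{i-1}-\ts_i)(\ts_{i-1}-\ts_{i+1}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:pencil}
There are real affine polynomials $\phi(y)$, $\Lambda(y,z)$ and a real $t$ such that
\begin{equation}\label{eq:pencil}
Q-tG=(z-\phi(y))\,\Lambda(y,z)
\end{equation}
and $\phi(\ts_0)=\ts_{-1}$. If $\beta\ne-2$, we can also require $\phi(\ts_d)=\ts_{d+1}$.
\end{lemma}
\begin{proof}
Both $G$ and $Q$ vanish at $(\ts_0,\ts_{-1})$. Suppose they have another real common zero $P$, whose first coordinate is not $\ts_0$. Let $z=\phi(y)$ be the line through the two points, and suppose that $G(y,\phi(y))$ is not identically zero. Then $G(y,\phi(y))$ and $Q(y,\phi(y))$ have degree at most $2$ and share two distinct roots. So the second is a multiple of the first, and \eqref{eq:pencil} follows. It remains to find $P$.

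Assume $\beta\ne-2$ and take $P=(\ts_d,\ts_{d+1})$. Suppose $G(y,\phi(y))$ is identically zero. Then $G=(z-\phi(y))(z-\psi(y))$, where $\psi$ is affine, and the slopes of $\phi,\psi$ have sum $\beta$ and product $1$. By Lemma~\ref{lem:G}, the values $\phi(\ts_i),\psi(\ts_i)$ are $\ts_{i-1},\ts_{i+1}$ in some order. Take the least $i\ge0$ with $\phi(\ts_{i+1})=\ts_{i+2}$. Then $i\le d-1$ and $\phi(\ts_i)=\ts_{i-1}$. So $\psi$ interchanges $\ts_i$ and $\ts_{i+1}$, and has slope $-1$. This gives $\beta=-2$, a contradiction.

Assume $\beta=-2$. Then $g_i$ alternates between the distinct values $g_0,g_1$, and $G=(y+z-g_0)(y+z-g_1)$. By \eqref{eq:Qval},
\[
Q(\ts_0,\ts_1)=b_0(\ts_1-\ts_0)(g_0-g_1),\qquad Q(\ts_1,\ts_0)=c_1(\ts_0-\ts_1)(g_0-g_1).
\]
These have opposite signs. So $Q$ has a zero $P$ on the line $y+z=g_0$, strictly between these two points. The point $(\ts_0,\ts_{-1})$ lies on the parallel line $y+z=g_1$. Hence $G$ does not vanish on the whole line joining it to $P$.
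\end{proof}

\begin{proposition}\label{prop:exists}
There is an admissible weighting. If $\beta\ne-2$, there is one with $N=2d-1$.
\end{proposition}
\begin{proof}
Take $\phi,\Lambda$ from Lemma~\ref{lem:pencil}. Define $\pi_0,\dots,\pi_d$ by
\begin{equation}\label{eq:pi}
\phi(\ts_i)=\pi_i\ts_{i-1}+(1-\pi_i)\ts_{i+1},
\end{equation}
taking $\pi_0=1$, and taking $\pi_d=0$ if $\beta\ne-2$. In all other cases $\ts_{i-1}\ne\ts_{i+1}$, so $\pi_i$ is determined. We claim that for $0\le i\le d$,
\begin{equation}\label{eq:fac}
b_i(\ts_{i+1}-\ts_i)=\pi_i\Lambda(\ts_i,\ts_{i+1}),\qquad c_i(\ts_{i-1}-\ts_i)=(1-\pi_i)\Lambda(\ts_i,\ts_{i-1}).
\end{equation}
If $\ts_{i-1}\ne\ts_{i+1}$, this follows from \eqref{eq:Qval}--\eqref{eq:pi}. Otherwise $i\in\{0,d\}$, and $z_0=\ts_{i\pm1}=\phi(\ts_i)$ is a double root of $G(\ts_i,z)$. Differentiating \eqref{eq:pencil} in $z$ then gives $\Lambda(\ts_i,z_0)=L(\ts_i)$. By \eqref{eq:A}, $L(\ts_0)=b_0(\ts_1-\ts_0)$ and $L(\ts_d)=c_d(\ts_{d-1}-\ts_d)$. This proves the claim.

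Let $N=2d-1$ if $\pi_d=0$, and $N=2d$ otherwise. In the second case $\beta=-2$, so (W1) holds, and $\Lambda(\ts_d,\ts_{d+1})=0$ by \eqref{eq:fac}. Give the cells the weights
\[
m_{2i}=|\Ga_i|\pi_i,\qquad m_{2i-1}=|\Ga_i|(1-\pi_i).
\]
These are nonzero by \eqref{eq:fac}, and the $i$-th $1$-block has weight $|\Ga_i|$. Write $\Lambda=ay+bz+c$ and $K=b-a$. For $0\le i\le d-1$, \eqref{eq:fac} gives
\[
\frac{|\Ga_i|b_i}{m_{2i}}=\frac{\Lambda(\ts_i,\ts_{i+1})}{\ts_{i+1}-\ts_i},\qquad
\frac{|\Ga_i|b_i}{m_{2i+1}}=\frac{\Lambda(\ts_{i+1},\ts_i)}{\ts_i-\ts_{i+1}},
\]
and these two numbers have sum $K$.

Suppose $K=0$. Then every $0$-block with two cells has weight zero. The total weight is $|X|$, so $N=2d$ and $\beta=-2$. Now $\Lambda$ depends only on $y+z$, and $g_{d-2}=g_d$. So $\Lambda(\ts_{d-2},\ts_{d-1})=\Lambda(\ts_d,\ts_{d+1})=0$, which contradicts $b_{d-2}\ne0$. Thus $K\ne0$, and we have a weighting.

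For $0\le i\le d-1$, the share $\rho_i=m_{2i}/(m_{2i}+m_{2i+1})$ satisfies
\[
\rho_i=\frac{\Lambda(\ts_{i+1},\ts_i)}{K(\ts_i-\ts_{i+1})},\qquad 1-\rho_i=\frac{\Lambda(\ts_i,\ts_{i+1})}{K(\ts_{i+1}-\ts_i)}.
\]
So the mean of $B_1\jj$ on the $i$-th $0$-block is
\[
\rho_i\ts_i+(1-\rho_i)\ts_{i+1}=(bg_i+c)/K.
\]
If $N=2d$, the mean on the last $0$-block is $\ts_d$, and this equals $(bg_d+c)/K$ because $\Lambda(\ts_d,\ts_{d+1})=0$. By \eqref{eq:rec} and \eqref{eq:pi}, the mean of $B_0\jj$ on the $i$-th $1$-block is
\[
\pi_ig_i+(1-\pi_i)g_{i-1}=(\beta+1)\ts_i+\gamma-\phi(\ts_i).
\]
This proves (W2). Finally, for $w\in M\hat x$,
\[
(p_1p_0w)_i=w_i+\pi_i(1-\rho_i)(w_{i+1}-w_i)+(1-\pi_i)\rho_{i-1}(w_{i-1}-w_i),
\]
where the terms in $w_{-1}$ and $w_{d+1}$ are absent. By \eqref{eq:fac} the two coefficients are $b_i/K$ and $c_i/K$. Now (W3) follows from \eqref{eq:A}.
\end{proof}

\noindent
These weights need not be positive integers, and we do not claim that the resulting space $\W$ lies in $V$.

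\bigskip\bigskip
\noindent{\Large\bf Part II: A Family of Double Affine Hecke Algebras of Rank One}

\section{The algebra $\Hc$}\label{sec:H}

In this section $\beta,\gamma,\varrho$ are arbitrary complex scalars, $G$ is as in \eqref{eq:G}, and $f_0,f_1$ are affine polynomials in one variable.

\begin{definition}\label{def:H}
The $\C$-algebra $\Hc=\Hc(\beta,\gamma,\varrho;f_0,f_1)$ has generators $\sigma_0,\sigma_1,\B_0,\B_1$. Put
\[
\delta_0=2\B_1-\B_0,\qquad \delta_1=2\B_0-(\beta+2)\B_1-\gamma.
\]
The defining relations are, for $r=0,1$,
\begin{itemize}
\item[(H1)] $\B_0\B_1=\B_1\B_0$ and $G(\B_1,\B_0-\B_1)=0$;
\item[(H2)] $\sigma_r^2=1$ and $\sigma_r\B_r=\B_r\sigma_r$;
\item[(H3)] $\sigma_r\delta_r+\delta_r\sigma_r=2f_r(\B_r)$.
\end{itemize}
We write $\A=\sigma_0\sigma_1+\sigma_1\sigma_0$.
\end{definition}

\noindent
The element $\A$ commutes with $\sigma_0$ and $\sigma_1$. By (H2) and (H3), $\delta_r^2$ commutes with $\sigma_r$. By (H1), $\delta_1^2$ is a polynomial in $\B_1$ of degree at most $2$.

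\begin{lemma}\label{lem:filt}
Let $\jj$ be a vector in an $\Hc$-module, fixed by $\sigma_0$ and $\sigma_1$. Put $F_i=\Span\{\B_0^a\B_1^b\jj:a+b\le i\}$. Then $F_i$ is invariant under $\sigma_0$ and $\sigma_1$. The fixed space of $\sigma_1$ in $F_i$ is $\Span\{\B_1^b\jj:b\le i\}$.
\end{lemma}
\begin{proof}
A polynomial of degree at most $i$ in $\B_0,\B_1$ can be written as $h+h'\delta_r$. Here $h,h'$ are polynomials in $\B_r$ and $\delta_r^2$, whose degrees in $\B_0,\B_1$ are at most $i$ and $i-1$. By (H3),
\[
\tfrac12(1+\sigma_r)(h+h'\delta_r)\jj=(h+h'f_r(\B_r))\jj\in F_i.
\]
For $r=1$, the element $h+h'f_1(\B_1)$ is a polynomial in $\B_1$ of degree at most $i$.
\end{proof}

\noindent
We now relate $\Hc$ to the DAHA. Assume $\beta=q+q^{-1}\ne\pm2$, fix $q^{1/2}$, and put $\omega=\gamma/(2-\beta)$. Define $\X,\X',\Z,\Z'\in\Hc$ by
\[
\Z=q^{1/2}\X,\qquad \Z'=q^{-1/2}\X',\qquad \B_0-2\omega=(q^{1/2}+q^{-1/2})(\X+\X'),\qquad \B_1-\omega=\Z+\Z'.
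\]
With $\bar y=y-\omega$ and $\bar z=z-\omega$ we have
\begin{equation}\label{eq:Gq}
G(y,z)=(\bar y-q\bar z)(\bar y-q^{-1}\bar z)+G(\omega,\omega).
\end{equation}
So (H1) says that $\X\X'=\X'\X=\kappa$, where $\kappa=G(\omega,\omega)/(q-q^{-1})^2$. Also
\[
\delta_0=(q^{1/2}-q^{-1/2})(\X-\X'),\qquad \delta_1=(q-q^{-1})(\Z'-\Z).
\]
Given (H2), the relations (H3) therefore become
\begin{equation}\label{eq:cross}
\sigma_0\X-\X'\sigma_0=\mu_0(\X+\X')+\nu_0,\qquad \sigma_1\Z'-\Z\sigma_1=\mu_1(\Z+\Z')+\nu_1,
\end{equation}
where the pair of scalars $\mu_r,\nu_r$ determines and is determined by $f_r$.

\begin{proposition}\label{prop:daha}
Assume $\beta\ne\pm2$ and $\kappa(\mu_0^2-1)(\mu_1^2-1)\ne0$. Then $\Hc\cong H(k_0,k_1,k_2,k_3;q)$ for some $k_0,k_1,k_2,k_3$. Up to affine transformation, $\A,\B_0,\B_1$ correspond to
\[
t_0t_1+(t_0t_1)^{-1},\qquad t_3t_0+(t_3t_0)^{-1},\qquad t_1t_2+(t_1t_2)^{-1}.
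\]
For $r=0,1$, the element $(1+\sigma_r)/2$ corresponds to $(t_r-k_r^{-1})/(k_r-k_r^{-1})$.
\end{proposition}
\begin{proof}
After dividing $\X,\X',\nu_0,\nu_1$ by $\kappa^{1/2}$, we may assume $\kappa=1$. For $r=0,1$ choose $s_r$ with $s_r^2=\mu_r^2-1$, and put
\[
t_r=(\mu_r+\sigma_r)/s_r,\qquad k_r=(\mu_r+1)/s_r.
\]
Then $t_r^{-1}=(\mu_r-\sigma_r)/s_r$ and $k_r^{-1}=(\mu_r-1)/s_r$, so $t_r+t_r^{-1}=k_r+k_r^{-1}$. Put $t_3=\X t_0^{-1}$ and $t_2=t_1^{-1}\Z'$. Then $t_0t_1t_2t_3=q^{-1/2}$. Since $\sigma_0$ commutes with $\X+\X'$,
\begin{align*}
s_0(t_3+t_3^{-1})&=\mu_0(\X+\X')-(\sigma_0\X-\X'\sigma_0),\\
s_1(t_2+t_2^{-1})&=\mu_1(\Z+\Z')-(\sigma_1\Z'-\Z\sigma_1).
\end{align*}
By \eqref{eq:cross} these are the scalars $-\nu_0$ and $-\nu_1$. This determines $k_3,k_2$ up to inversion, and gives a homomorphism from the DAHA to $\Hc$.

For the inverse map, work in the DAHA and put $\X=t_3t_0$, $\X'=\X^{-1}$ and $\sigma_r=s_rt_r-\mu_r$. Then $\Z'=t_1t_2$. By \cite[Lemma~3.8]{IT}, $t_0$ commutes with $\X+\X'$ and $t_1$ commutes with $\Z+\Z'$. So (H1) and (H2) hold, and the two displayed identities give \eqref{eq:cross}. The stated correspondences follow from the definitions and from $s_0s_1(t_0t_1+(t_0t_1)^{-1})=\A+2\mu_0\mu_1$.
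\end{proof}

\begin{remark}
If $\kappa=0$ then $\X\X'=0$, and if $\mu_r^2=1$ then $(\mu_r+\sigma_r)(\mu_r-\sigma_r)=0$. Degenerations of this kind appear in \cite{Lee20,LT,Mazzocco}. We do not need, and do not claim, an isomorphism with the algebras used there.
\end{remark}

\section{An action of $\Hc$ on $\W$}\label{sec:action}

The following definition makes sense whether or not $\Ga$ is $Q$-polynomial.

\begin{definition}\label{def:ext}
A \emph{Hecke extension} of $M\hat x$ is an irreducible module, for some algebra $\Hc$ as in Definition~\ref{def:H}, that contains $M\hat x$ as a subspace and satisfies the following.
\begin{itemize}
\item[(E1)] $M\hat x$ is the fixed space of $\sigma_1$, and $\sigma_0\jj=\jj$.
\item[(E2)] On $M\hat x$, the element $\A$ acts as $A$ up to affine transformation, and $\B_1$ acts as an element of $M^*$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:action}
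Assume that $\{E_i\}_{i=0}^d$ is $Q$-polynomial, and take $\beta,\gamma,\varrho$ from Section~\ref{sec:prelim}. Let $\W$ come from an admissible weighting. Then for suitable $f_0,f_1$, the assignments
\[
\sigma_r\mapsto2p_r-I,\qquad \B_r\mapsto B_r\qquad(r=0,1)
\]
make $\W$ a Hecke extension of $M\hat x$.
\end{proposition}
\begin{proof}
The pair $(B_1,B_0-B_1)$ has the value $(\ts_i,\ts_{i+1})$ on the cell $2i$, and $(\ts_{i+1},\ts_i)$ on the cell $2i+1$. So (H1) follows from Lemma~\ref{lem:G}. The relations (H2) are clear.

By Lemma~\ref{lem:G}, $\delta_0$ has the values $\pm(\ts_i-\ts_{i+1})$ on the cells $2i,2i+1$, and $\delta_1$ has the values $\pm(\ts_{i+1}-\ts_{i-1})$ on the cells $2i,2i-1$. So on an $r$-block with two cells, $\sigma_r$ and $\delta_r$ are $2\times2$ matrices of trace zero. The anticommutator of two such matrices is scalar. Hence $\sigma_r\delta_r+\delta_r\sigma_r$ is scalar on every $r$-block, and is determined by its effect on $\jj$. It sends $\jj$ to $2p_r\delta_r\jj$. By (W2),
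\begin{equation}\label{eq:f}
p_r\delta_r\jj=f_r(B_r)\jj
\end{equation}
for some affine $f_r$. This proves (H3).

By (W1), distinct cells carry distinct pairs of values of $B_0,B_1$. So a nonzero submodule contains the indicator function of some cell. The map $p_r$ sends this indicator to a nonzero multiple of the indicator of its $r$-block. It follows that the submodule contains the indicators of the neighboring cells, and hence equals $\W$.

Condition (E1) is clear. On $M\hat x$ we have $\A=(1+\sigma_1)\sigma_0=4p_1p_0-2I$, so (E2) follows from (W3).
\end{proof}

\section{How the $\Hc$-action is related to the $Q$-polynomial property}\label{sec:main}

We can now prove the main results. The first extends the main theorem of \cite{Lee13}.

\begin{theorem}\label{thm:clique}
Let $\Ga$ be a distance-regular graph with diameter $d\ge3$ and a $Q$-polynomial ordering of any type. Let $C$ be a completely regular clique with $|C|\ge2$, $x\in C$ and $E_1\hat C\ne0$. Take $\alpha,\alpha'$ from Proposition~{\rm\ref{prop:key}}, and put
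\[
f_0(z)=2(\alpha+\alpha'z)-z,\qquad f_1(z)=2(\eta_1z-\alpha)/\alpha'-(\beta+2)z-\gamma.
\]
Then $\W=M\hat x+M\hat C$ is an irreducible module for $\Hc(\beta,\gamma,\varrho;f_0,f_1)$, with the following action.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
\text{Element of }\Hc&\text{Action on }\W\\ \hline\hline
\A&2I+4(A-kI)/(k-\lambda)\\
\B_0&(\wt A^*-\alpha I)/\alpha'\\
\B_1&A^*\\
(1+\sigma_0)/2&p_0\\
(1+\sigma_1)/2&p_1
\end{array}
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:action} to Example~\ref{ex:clique}. The formulas for $f_0,f_1$ follow from \eqref{eq:f} and Proposition~\ref{prop:key}. Since $\A=2-(\sigma_0-\sigma_1)^2$, the first row follows from Lemma~\ref{lem:p}.
\end{proof}

\noindent
The next theorem has no hypothesis about types, orderings or cliques.

\begin{theorem}\label{thm:main}
A distance-regular graph $\Ga$ with diameter $d\ge3$ is $Q$-polynomial if and only if $M\hat x$ has a Hecke extension. More precisely, the following hold.
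\begin{itemize}
\item[\rm(i)] For each $Q$-polynomial ordering there is a Hecke extension, of dimension $2d$ or $2d+1$, in which $\B_1$ acts on $M\hat x$ as $A^*$.
\item[\rm(ii)] In any Hecke extension, $\B_1$ acts on $M\hat x$, up to affine transformation, as the dual adjacency matrix of a $Q$-polynomial ordering.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Combine Propositions~\ref{prop:exists} and~\ref{prop:action}.

(ii) Apply Lemma~\ref{lem:filt} to $\jj$. The union of the $F_i$ is a nonzero submodule, so it is the whole module. Hence the spaces
\[
S_i=F_i\cap M\hat x=\Span\{\B_1^b\jj:b\le i\}
\]
have union $M\hat x$, and therefore $\dim S_i=i+1$ for $0\le i\le d$. Each $S_i$ is invariant under $\A$, hence under $A$. The matrix $A$ has distinct eigenvalues on $M\hat x$. So the primitive idempotents can be ordered in such a way that $S_i=\Span\{E_0\hat x,\dots,E_i\hat x\}$ for all $i$. For this ordering, $A^*\jj\in S_1\setminus S_0$. Since $\B_1$ acts as an element of $M^*$, it agrees with $A^*$ up to affine transformation. Now \eqref{eq:Q} holds.
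\end{proof}

\noindent
We deduce that the hypotheses of Theorem~\ref{thm:clique} are necessary.

\begin{theorem}\label{thm:converse}
Let $\Ga$ be a distance-regular graph with diameter $d\ge3$, and let $C$ be a completely regular clique with $|C|\ge2$ and $x\in C$. Suppose that $\W=M\hat x+M\hat C$ is an irreducible module for some $\Hc$. Suppose that $\sigma_r$ acts as $2p_r-I$ for $r=0,1$, and that $\B_0,\B_1$ act as elements of $\wt M^*,M^*$. Then $\Ga$ has a $Q$-polynomial ordering with $E_1\hat C\ne0$, for which $\B_0,\B_1$ act as $\wt A^*,A^*$ up to affine transformation.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:p}, $\W$ is a Hecke extension. Take the ordering from Theorem~\ref{thm:main}(ii), and write $\B_0\jj=\sum_ha_hE_h\hat C$. By Lemmas~\ref{lem:p} and~\ref{lem:filt},
\[
\sum_ha_hn\eta_hE_h\hat x=p_1\B_0\jj\in\Span\{E_0\hat x,E_1\hat x\}.
\]
So $a_h\eta_h=0$ for $h\ge2$, and then $\B_0\jj\in\Span\{\jj,E_1\hat C\}$ by Lemma~\ref{lem:gram}. If $\B_0\jj\in\C\jj$ then every $F_i$ lies in $M\hat x$, which is impossible since $\dim\W\ge2d$. The result follows.
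\end{proof}

\begin{remark}
By Lemma~\ref{lem:gram}, $E_1\hat C=0$ only if $C$ is Delsarte and $\theta_1$ is the least eigenvalue. This never happens for the decreasing ordering assumed in \cite{Lee13}. It does happen for the second $Q$-polynomial ordering of the dual polar graph ${}^2\!A_{2d-1}(r)$, which is set aside in \cite{LT}. For that ordering Theorem~\ref{thm:converse} rules out an action on $M\hat x+M\hat C$, but Theorem~\ref{thm:main}(i) still applies.
\end{remark}

\begin{corollary}\label{cor:qracah}
Assume that $\Ga$ has $q$-Racah type. Then the algebra $\Hc$ in Proposition~{\rm\ref{prop:action}} satisfies the hypotheses of Proposition~{\rm\ref{prop:daha}}. So the modules in Theorems~{\rm\ref{thm:clique}} and~{\rm\ref{thm:main}(i)} are irreducible modules for a DAHA of type $(C_1^\vee,C_1)$, and hence for $\hat H_q$.
\end{corollary}
\begin{proof}
If $\kappa=0$, then \eqref{eq:Gq} gives $\ts_1-\omega=q^{\pm1}(\ts_0-\omega)$. By \eqref{eq:rec}, $\ts_i-\omega=q^{\pm i}(\ts_0-\omega)$ for all $i$, contrary to the $q$-Racah assumption. So $\kappa\ne0$.

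For $i\ge1$ the space $F_i/F_{i-1}$ is spanned by the images of $\X^i\jj$ and $\X'^i\jj$. By (H2), \eqref{eq:cross} and induction on $i$, the actions of $\sigma_0$ and $\sigma_1$ on these two vectors are given by the columns of
\[
\begin{pmatrix}\mu_0&1-\mu_0\\1+\mu_0&-\mu_0\end{pmatrix},\qquad
\begin{pmatrix}-\mu_1&(1+\mu_1)q^i\\(1-\mu_1)q^{-i}&\mu_1\end{pmatrix}.
\]
So $\A$ acts on $F_i/F_{i-1}$ as the scalar
\[
(1+\mu_0)(1+\mu_1)q^i+(1-\mu_0)(1-\mu_1)q^{-i}-2\mu_0\mu_1.
\]
This also holds for $i=0$, with $F_{-1}=0$. By \eqref{eq:Q} and Lemma~\ref{lem:filt}, $E_i\hat x\in F_i\setminus F_{i-1}$. So the scalar equals $2+4(\theta_i-k)/K$ for $0\le i\le d$. The sequences $1,q^i,q^{-i}$ are linearly independent, so the coefficients of $q^i$ and $q^{-i}$ are both nonzero. Hence $\mu_0^2\ne1$ and $\mu_1^2\ne1$.
\end{proof}

\section{The other irreducible $\T$-modules}\label{sec:other}

In this section we keep the hypotheses of Theorem~\ref{thm:clique}, and we assume $\beta\ne-2$. We regard $B_0$ and $B_1=A^*$ as diagonal matrices on $V$. They satisfy (H1).

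Write $T_0=\wt T$ and $T_1=T$. Since $\beta\ne-2$, the equation $G(\ts_i,\ts_{i+1})=0$ shows that $g_i$ determines the unordered pair $\ts_i,\ts_{i+1}$. By this and (W1), $B_0$ has distinct values on the nonempty $C_i$. So $T_r$ is generated by $A$ and $B_r$, for $r=0,1$.

Let $U\subseteq V$ be an irreducible $\T$-module, and let $U_j$ consist of the functions in $U$ supported on $X_j$. Then $U=\bigoplus_jU_j$ and
\begin{equation}\label{eq:band}
AU_j\subseteq\sum_{|l-j|\le2}U_l.
\end{equation}
An \emph{$r$-block space} is the sum of the $U_j$ over an $r$-block. The nonzero ones are the eigenspaces of $B_r$ on $U$.

An irreducible $T_r$-module $S$ is \emph{thin} if $B_r$ has distinct eigenvalues on $S$. In that case $S$ meets consecutive $r$-block spaces, and $A$ is irreducible tridiagonal on the corresponding basis. Hence $A$ has distinct eigenvalues on $S$. By \eqref{eq:tri} and irreducibility, the $h$ with $E_hS\ne0$ are consecutive, and $B_r$ is irreducible tridiagonal on the corresponding basis.

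\begin{definition}
The module $U$ has \emph{Hecke type} if, for some $f_0,f_1$, it is a module for $\Hc(\beta,\gamma,\varrho;f_0,f_1)$ on which $\B_0,\B_1$ act as $B_0,B_1$, and $A$ acts as an affine polynomial in $\A$.
\end{definition}

\noindent
We say that involutions $\sigma_0,\sigma_1$ of $U$ \emph{link} $U$ if the following hold:
\begin{itemize}
\item the nonzero $U_j$ are consecutive and have dimension $1$;
\item $\sigma_r$ preserves each $r$-block space, and has both off-diagonal entries nonzero on each one of dimension $2$.
\end{itemize}

\begin{lemma}\label{lem:link}
Suppose that $\sigma_0,\sigma_1$ link $U$ and $\dim U\ge3$. Let $r\in\{0,1\}$ and $\epsilon=\pm1$. Then the $\epsilon$-eigenspace of $\sigma_r$ is nonzero, and has a basis consisting of one vector from each of some consecutive $r$-block spaces. On this basis $\sigma_0\sigma_1+\sigma_1\sigma_0$ is irreducible tridiagonal.
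\end{lemma}
\begin{proof}
On a block space of dimension $2$, the map $\sigma_r$ has both eigenvalues, and its eigenvectors have both coordinates nonzero. There is at least one such block space. Among the nonzero block spaces, only the first and last can have dimension $1$. This gives the basis.

On the eigenspace, $\sigma_0\sigma_1+\sigma_1\sigma_0=(\sigma_r+\epsilon)\sigma_{1-r}$, which is tridiagonal. Let $w,w'$ be basis vectors in adjacent blocks. The component of $\sigma_{1-r}w$ in the block of $w'$ is nonzero and lies in a single $U_j$. The map $\sigma_r+\epsilon$ sends this component to a nonzero multiple of $w'$.
\end{proof}

\begin{theorem}\label{thm:other}
Let $U$ be an irreducible $\T$-module with $\dim U\ge5$. Then the following are equivalent.
\begin{itemize}
\item[\rm(i)] $U$ has Hecke type.
\item[\rm(ii)] $U$ is a direct sum of two thin irreducible $T$-modules, and also a direct sum of two thin irreducible $\wt T$-modules.
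\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The generators of $\T$ act as elements of $\Hc$, so $U$ is an irreducible $\Hc$-module. By (H2), $\sigma_r$ preserves each $r$-block space. On an $r$-block $\{j,j+1\}$, the element $\delta_r$ has two opposite nonzero values. So by (H3) the component of $\sigma_r$ from $U_{j+1}$ to itself is a scalar.

Let $l$ be maximal with $U_l\ne0$. The involution whose block contains $l$ but not $l-1$ preserves $U_l$. Choose an eigenvector $w_l\in U_l$ for it. For $j=l-1,\dots,0$, let $w_j$ be the $U_j$-component of $\sigma_rw_{j+1}$, where $\{j,j+1\}$ is an $r$-block. Then $\sigma_rw_{j+1}\in w_j+\C w_{j+1}$, and $\sigma_r^2=1$ shows that $\Span\{w_j,w_{j+1}\}$ is invariant under $\sigma_r$. Also $\sigma_1w_0\in\C w_0$, since $|X_0|=1$. So the $w_j$ span a submodule, which must be $U$.

Thus the nonzero $U_j$ are consecutive and have dimension $1$. A zero off-diagonal entry between $U_j$ and $U_{j+1}$ would make $\sum_{i\le j}U_i$ or $\sum_{i>j}U_i$ a proper nonzero submodule. Hence $\sigma_0,\sigma_1$ link $U$. The matrix $A$ is not scalar on $U$, so it agrees with $\A$ up to affine transformation. By Lemma~\ref{lem:link}, the two eigenspaces of $\sigma_r$ are thin irreducible $T_r$-modules.

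\smallskip
(ii)$\Rightarrow$(i). For $r=0,1$ write $U=S_r\oplus S_r'$, where the summands are thin irreducible $T_r$-modules. We may take the sum to be orthogonal. Let $\sigma_r$ be $1$ on $S_r$ and $-1$ on $S_r'$. It is self-adjoint and commutes with $A$ and $B_r$, so (H2) holds. Every block space has dimension at most $2$, and the $r$-block spaces of dimension $2$ are consecutive.

\emph{Step 1: the involutions link $U$.} Call an $r$-block $\{j,j+1\}$ \emph{mixed} if $\sigma_r$ does not preserve $U_j$. Then $U_j$ and $U_{j+1}$ are lines, and both off-diagonal entries are nonzero. Some $r$-block is mixed, since otherwise the nonscalar map $\sigma_r$ would commute with $\T$.

Suppose that $\{j,j+1\}$ is mixed and that $U_{j+2}+U_{j+3}$ has dimension $2$. The component of $A$ from the first block space to the second is a bijection commuting with $\sigma_r$. By \eqref{eq:band} it sends $U_j$ into $U_{j+2}$. Moreover $\dim U_{j+2}\le1$, because $U_{j+1}+U_{j+2}$ is a $(1-r)$-block space. So $U_{j+2}$ is a line not preserved by $\sigma_r$, and $\{j+2,j+3\}$ is mixed. The same argument works downward. Hence every block space of dimension $2$ is mixed, and every $U_j$ has dimension at most $1$.

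Take a maximal run of consecutive nonzero $U_j$ that has length at least $2$, and let $l$ be its last index. Then $\{l-1,l\}$ is a mixed $r$-block for some $r$, and $U_{l+1}=0$. So any nonzero $w\in U_{l+2}$ is an eigenvector of $\sigma_r$. The component of $Aw$ in $U_{l-1}+U_l$ lies in an eigenspace of $\sigma_r$, and it lies in $U_l$ by \eqref{eq:band}. It is therefore zero. Since $A$ is self-adjoint, $\sum_{j\le l}U_j$ is a $\T$-module, so it equals $U$. The same argument applies at the other end of the run.

\emph{Step 2: the action of $A$.} Put $\A=\sigma_0\sigma_1+\sigma_1\sigma_0$. Let $w$ span the first nonzero $U_j$. This line is a whole $r$-block space for one value of $r$, so $w$ is an eigenvector of $\sigma_r$. Let $w'$ be the next vector of the basis in Lemma~\ref{lem:link}. Both $Aw$ and $\A w$ lie in $\Span\{w,w'\}$, and $\A w\notin\C w$. So $(A-a\A-bI)w=0$ for some $a,b$. This operator commutes with $\sigma_0$ and $\sigma_1$. The images of $w$ under words in $\sigma_0,\sigma_1$ span $U$, so $A=a\A+bI$ on $U$.

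\emph{Step 3: the relations {\rm(H3)}.} Put $D=\sigma_r\delta_r+\delta_r\sigma_r$. As in the proof of Proposition~\ref{prop:action}, $D$ is scalar on each $r$-block space. So it preserves $S_r$ and $S_r'$ and commutes with $B_r$. The map $\sigma_r$ commutes with every $E_h$, and $\delta_r\in\Span\{I,A^*,\wt A^*\}$. So \eqref{eq:tri} gives $E_hDE_i=0$ on $U$ for $|h-i|>1$.

Let $h$ be minimal with $E_hS_r\ne0$, and let $w$ span $E_hS_r$. Then $S_r=\C[B_r]w$ and
\[
Dw\in(E_h+E_{h+1})S_r=\Span\{w,B_rw\}.
\]
Hence $D$ is an affine polynomial in $B_r$ on $S_r$, and likewise on $S_r'$. Since $\dim U\ge5$, at least two $r$-block spaces meet both $S_r$ and $S_r'$. The two polynomials agree at the corresponding eigenvalues of $B_r$, so they are equal. This proves (H3).
\end{proof}

\noindent
We close by showing that both possibilities occur.

\begin{example}
Let $\Ga$ be the $d$-cube with the decreasing ordering, and let $C$ be an edge. Write $V=\C^2\otimes V'$, where $\C^2$ corresponds to the direction of $C$. Then $\T=\operatorname{End}(\C^2)\otimes T'$, where $T'$ is the Terwilliger algebra of the $(d-1)$-cube. The irreducible $\T$-modules are the $\C^2\otimes S$, with $S$ an irreducible $T'$-module. Each $S$ is an irreducible $\mathfrak{sl}_2$-module \cite{Go}. If $\dim S\ge3$, then condition (ii) holds: for $T$ by the Clebsch--Gordan rule, and for $\wt T$ by diagonalizing the adjacency matrix of the edge on $\C^2$. So every irreducible $\T$-module of dimension at least $5$ has Hecke type.
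\end{example}

\begin{example}\label{ex:counter}
Suppose that $\dim U\ge2$, and that $U$ is supported on the odd cells with each $\dim U_j\le1$. Then $B_0$ and $B_1$ each have distinct eigenvalues on $U$. Any operator commuting with one of them is diagonal, but $A$ is not diagonal. So $U$ does not have Hecke type. For the same reason $U$ has no $\hat H_q$-action as in \cite{Lee13}, where $t_0$ commutes with $\wt A^*$ and $t_1$ commutes with $A^*$.

Such modules occur in the Hamming graph $H(d,n)$ with $n\ge3$. Take distinct $y,z\in C\setminus\{x\}$. Then $M(\hat y-\hat z)$ is an irreducible $\T$-module of dimension $d$, supported on $X_1,X_3,\dots,X_{2d-1}$.

They also occur in the $q$-Racah case. Let $\Ga$ be the Heawood graph, which is $Q$-polynomial for the ordering $3,\sqrt2,-\sqrt2,-3$. Here $\beta=3/\sqrt2-1$, so $q$ is not real. The sequences $\theta_i$ and $\ts_i$ are real and nonconstant, so $\Ga$ has $q$-Racah type. An edge $C$ is a Delsarte clique. Write $X_3=\{y,z\}$ and $w=\hat y-\hat z$. Then $Aw$ is supported on $X_5$, and $A^2w=2w$. So $w$ and $Aw$ span a module of the above kind.
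\end{example}

\section{Appendix}

We record the data of Theorem~\ref{thm:clique} for two families that are not covered by \cite{Lee13,Lee20,LT}.

\begin{example}
Let $\Ga=H(d,n)$ and let $C$ be a maximal clique. Here $\ts_i=(n-1)d-ni$, $\lambda=-d$ and $\dim\W=2d$. We have $\alpha=1-n/2$, $\alpha'=1/2$, and
\[
\beta=2,\qquad\gamma=0,\qquad\varrho=n^2,\qquad f_0(z)=2-n,\qquad f_1(z)=2n-4-\frac{4z}{d}.
\]
\end{example}

\begin{example}
Let $\Ga$ be the Odd graph on the $d$-subsets of a $(2d+1)$-set, with $\theta_1=-d$, and let $C$ be an edge. This clique is not Delsarte, so $\dim\W=2d+1$. We have $\lambda=-(d+1)$, $\alpha=0$, $\alpha'=1/2$, and
\[
\beta=-2,\qquad\gamma=-\frac2{d+1},\qquad\varrho=\frac{4d}{d+1},\qquad f_0(z)=0,\qquad f_1(z)=\frac{2(z+1)}{d+1}.
\]
The matrix $\wt A^*$ has only the two eigenvalues $d/(d+1)$ and $-1$. So $A,\wt A^*$ do not act on $M\hat C$ as a Leonard pair, although the theorem applies.
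\end{example}

\end{document}
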